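\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\operatorname*{osc}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumptionG}{Assumption G}
\newtheorem*{assumptionW}{Assumption W}
\newtheorem*{assumptionD}{Assumption D}

\begin{document}
\title{The small mass limit for stochastic wave equations\\ with nonlinear damping}
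\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The small mass limit is determined for stochastic wave equations with additive noise whose damping is a nonlinear, possibly degenerate, monotone function of the velocity. On the appropriate time scale, the solutions converge to the solution of a parabolic equation with linear friction and an explicit mobility. In the scaling that retains the noise, the convergence holds in probability if and only if the damping is linear.
\end{abstract}

\section{Introduction}
We study the stochastic wave equation with nonlinear damping
\begin{equation}\label{eq:mu}
\mu\ddot u+|\dot u|^{p-1}\dot u=\Delta u+f(u)+\dot W \ \text{ in }(0,\infty)\times\T,\qquad u(0)=u_0,\quad \dot u(0)=v_0,
\end{equation}
as the mass $\mu$ tends to zero. Here $\T$ is the torus of dimension $d\le3$ and $W$ is a spatially smooth Wiener process. For $p=1$, the limit is obtained by setting $\mu=0$. This is the Smoluchowski--Kramers approximation. For $p>1$, setting $\mu=0$ gives a meaningless equation, since a power of the velocity would have to be white noise in time.

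It turns out that the noise linearizes the damping. The solution is frozen on bounded time intervals, and on the time scale $\mu^{-(p-1)/(p+1)}$ it follows the equation $\dot u=m\,(\Delta u+f(u))$. The mobility $m$ is an explicit function of the intensity of the noise. We obtain this from a result on the more general equation
\begin{equation}\label{eq:main}
\ve^2\ddot u+\delta^{-1}g(\delta\dot u)=\Delta u+f(u)+\nu\dot W,\qquad u(0)=u_0,\quad\dot u(0)=v_\ve,
\end{equation}
where $g$ is monotone, $\delta=\ve/\nu$ and $\ve\to0$. After a change of time, \eqref{eq:mu} is of this form with $\nu\to0$. The choice $\nu=1$ keeps the kinetic energy of order one and leads to a stochastic limit.

The Smoluchowski--Kramers approximation for wave equations goes back to Cerrai and Freidlin~\cite{CF1,CF2}, who treat constant friction. Salins~\cite{Sa} covers multiplicative noise in arbitrary dimension. Cerrai and Xi~\cite{CX} allow damping of the form $\gamma(u)\dot u$ and find a noise-induced drift, and Cerrai and Debussche~\cite{CD} extend this to systems. More recently, Br\'ehier and Lei~\cite{BL} have obtained strong and weak rates of convergence, and Liu, Jiang and Wang~\cite{LJW} have considered L\'evy noise with state-dependent damping. In all of these papers, the damping is linear in the velocity.

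For a fixed mass, wave equations with nonlinear monotone damping were analysed by Lions and Strauss~\cite{LS} and, with noise, by Pardoux~\cite{Pa} and by Barbu, Da Prato and Tubaro~\cite{BDT}. To our knowledge, their small mass limit in the presence of noise has remained open. With finitely many degrees of freedom, such limits can be found with the corrector method of Papanicolaou, Stroock and Varadhan~\cite{PSV}, see also Pardoux and Veretennikov~\cite{PV}. The effective diffusion coefficient of a single particle with nonlinear friction is computed in Lindner~\cite{Li}. For~\eqref{eq:main}, the corrector method produces the product of $\Delta u$ with a nonlinear function of the velocity. The energy estimate does not control this product. Indeed, for $\nu=1$ it only bounds $\ve\|u\|_{H^1}$.

We therefore avoid compactness arguments. We compare the solution with an approximate solution, using the energy identity and the monotonicity of $g$ as in the uniqueness proofs of~\cite{LS,Pa}. The approximate solution is built from the stationary solution $Y$ of
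\begin{equation}\label{eq:Y}
dY(s,x)=-g(Y(s,x))\,ds+dW(s,x),
\end{equation}
in which $x$ is only a parameter. Monotonicity by itself tolerates residuals of size $o(\ve)$, whereas our residual is merely $o(1)$. The damping cannot absorb it directly, because $g'$ may vanish on whole intervals. The main step is to transport the residual, by means of the undamped wave equation, to the random times at which $Y$ lies in a region where $g'>0$. This is related to the classical link between controllability and stabilization, see Haraux~\cite{Ha}.

The assumptions and results are collected in Section~\ref{sec:results}. Section~\ref{sec:fast} provides estimates for~\eqref{eq:Y}, and Section~\ref{sec:stab} contains the stability estimate. In Section~\ref{sec:conv}, we construct the approximate solutions and pass to the limit. The solvability of~\eqref{eq:main} for fixed $\ve$ is verified in Section~\ref{sec:exist}.

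\section{Statement of assumptions and results}\label{sec:results}
We begin with some notation. Let $T>0$ be fixed. The letters $c$ and $C$ denote positive constants that do not depend on $\ve$. The norm of $L^q(\T)$ is $\|\cdot\|_q$, and $\|u\|_{H^1}^2=\|u\|_2^2+\|\nabla u\|_2^2$. We set $A=1-\Delta$, $Q=(0,T)\times\T$ and $\LL^q=L^q(\Omega\times Q)$, where $\Omega$ is the probability space. The exponent $q$ always lies in $[2,\infty)$. We write $X_\ve=O_\P(a_\ve)$ if $X_\ve/a_\ve$ is bounded in probability as $\ve\to0$, and $X_\ve=o_\P(1)$ if $X_\ve\to0$ in probability.

\begin{assumptionG}
The function $g\in C^1(\R)$ is odd, nondecreasing and not identically zero. For some $p\ge1$,
\[
|g(y)|\le C(1+|y|^p),\qquad g'(y)\le C(1+|g(y)|),\qquad y\in\R.
\]
The function $f:\R\to\R$ is Lipschitz continuous.
\end{assumptionG}

\begin{assumptionW}
We have $W(t,x)=\sum_k\sigma_k(x)\beta_k(t)$ with independent two-sided Brownian motions $\beta_k$ and $\sigma=(\sigma_k)\in C^\infty(\T;\ell^2)$. The intensity $\alpha(x):=\frac12|\sigma(x)|_{\ell^2}^2$ is positive on $\T$.
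\end{assumptionW}

\begin{assumptionD}
The parameters satisfy $0<\ve\le1$, $\ve^{1/3}\le\nu\le1$ and $\nu\to\nu_0\in[0,1]$ as $\ve\to0$. Thus $\delta=\ve/\nu\in[\ve,\ve^{2/3}]$. The data $u_0\in H^2$ and $v_\ve\in H^1\cap L^{p+1}$ are deterministic, and $\ve\|v_\ve\|_2\to0$.
\end{assumptionD}

\begin{example}
Assumption~G holds for $g(y)=|y|^{p-1}y$ with any $p\ge1$, for saturating laws such as $g(y)=\tanh y$, and for laws with a dead zone such as $g(y)=\operatorname{sgn}(y)(|y|-1)_+^2$. Assumption~W allows noise of finite rank.
\end{example}

\begin{definition}[Solution]
A solution of~\eqref{eq:main} is a process $u$, adapted to $W$, such that almost surely $u\in C([0,T];H^1)\cap C^1([0,T];L^2)$, $g(\delta\dot u)\in L^2(Q)$, the initial conditions are attained and the equation holds in the sense of distributions.
\end{definition}

\begin{theorem}[Existence and uniqueness]\label{thm:exist}
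Under Assumptions G, W and D, problem~\eqref{eq:main} has a unique solution $u_\ve$.
\end{theorem}

To describe the limit, let $G(y)=\int_0^yg$. The invariant law of~\eqref{eq:Y} is the probability measure $\pi_x$ with density proportional to $e^{-G/\alpha(x)}$. Define $\chi(x,y)$ and $m(x)$ by $\chi(x,0)=0$ and
\begin{equation}\label{eq:chi}
\chi'(x,y)=\frac{1}{\alpha(x)}\int_y^\infty z\,e^{(G(y)-G(z))/\alpha(x)}\,dz,\qquad
m(x)=\frac1{\alpha(x)}\int_\R y^2\,\pi_x(dy).
\end{equation}
The prime is the derivative in $y$, and we usually omit the argument $x$. The function $m$ is smooth and positive, and
\begin{equation}\label{eq:poisson}
\alpha\chi''-g\chi'=-y,\qquad \int_\R\chi'\,d\pi_x=m(x).
\end{equation}
Let $Y$ be the stationary solution of~\eqref{eq:Y}, which is constructed in Lemma~\ref{lem:Y}. Let $Y_\ve(t)$ be the value at time $t/\ve^2$ of the stationary solution driven by $\ve^{-1}W(\ve^2\,\cdot)$. It satisfies
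\begin{equation}\label{eq:Yeps}
dY_\ve=-\ve^{-2}g(Y_\ve)\,dt+\ve^{-1}dW .
\end{equation}
We can now state the main result.

\begin{theorem}[Small mass limit]\label{thm:main}
Let Assumptions G, W and D hold and let $\ve\to0$.
\begin{enumerate}[(i)]
\item We have $\sup_{t\le T}\|u_\ve(t)-U_\ve(t)\|_{H^1}\to0$ in probability, where
\[
dU_\ve=m\,\big(\Delta U_\ve+f(U_\ve)\big)\,dt+\nu\,\chi'(Y_\ve)\,dW,\qquad U_\ve(0)=u_0 .
\]
\item The pair $(W,u_\ve)$ converges in law in $C([0,T];H^1\times H^1)$ to $(W,u)$, where
\begin{equation}\label{eq:limit}
du=m\,\big(\Delta u+f(u)\big)\,dt+\nu_0\,\big(m\,dW+dW^\perp\big),\qquad u(0)=u_0 .
\end{equation}
Here $W^\perp$ is an $H^1$-valued Wiener process, independent of $W$, with covariance kernel
\[
(\sigma(x),\sigma(x'))_{\ell^2}\,\operatorname{Cov}\big(\chi'(x,Y(0,x)),\,\chi'(x',Y(0,x'))\big).
\]
\item If $\nu_0=0$ or $g$ is linear, then $u_\ve\to u$ in probability in $C([0,T];H^1)$. Otherwise, no sequence $u_{\ve_n}$ with $\ve_n\to0$ converges in probability, even in $C([0,T];L^2)$.
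\end{enumerate}
\end{theorem}

\begin{corollary}[Power law damping]\label{cor:power}
Let $p>1$, let $f$ be Lipschitz continuous and let Assumption~W hold. Let $u^\mu$ solve~\eqref{eq:mu} with $u_0\in H^2$ and $v_0\in H^1\cap L^{p+1}$. Set $\theta=\mu^{(p-1)/(p+1)}$ and
\[
m(x)=(p+1)^{\frac2{p+1}}\,\frac{\Gamma(3/(p+1))}{\Gamma(1/(p+1))}\;\alpha(x)^{-\frac{p-1}{p+1}} .
\]
As $\mu\to0$, the process $u^\mu(\cdot/\theta)$ converges in probability in $C([0,T];H^1)$ to the solution of
\[
\dot u=m\,(\Delta u+f(u)),\qquad u(0)=u_0 .
\]
If $f$ is linear and $u_0=0$, then $\theta^{-1/2}u^\mu(\cdot/\theta)$ converges in law in the same space to the solution of~\eqref{eq:limit} with $g(y)=|y|^{p-1}y$ and $\nu_0=1$.
\end{corollary}

Part (i) of Theorem~\ref{thm:main} follows from a stability estimate (Theorem~\ref{thm:stab}) and a consistency estimate (Lemma~\ref{lem:cons}). The other parts then follow from the martingale central limit theorem.

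\begin{remark}
We do not treat multiplicative noise, boundary conditions or discontinuous laws such as dry friction, and we obtain no rate of convergence. The restriction $d\le3$ comes from the $L^q$ estimates in Section~\ref{sec:stab}. There is no restriction on the growth exponent $p$.
\end{remark}

We will use the following standard facts on linear equations. If $(a,b)\in C([0,T];H^1\times L^2)$ satisfies $\dot a=b+h_1$ and $\ve^2\dot b=-Aa+h_2$ with $(h_1,h_2)\in L^1(0,T;H^1\times L^2)$, then
\begin{equation}\label{eq:energy}
\frac{d}{dt}\,\frac12\big(\ve^2\|b\|_2^2+\|a\|_{H^1}^2\big)=(h_1,a)_{H^1}+(h_2,b)_{L^2}.
\end{equation}
If $dZ=(\tilde m\Delta Z+h)\,dt+\sum_kH_k\,d\beta_k$ with adapted $h,H$ and a smooth positive function $\tilde m$, then It\^o's formula gives, for $t\le T$,
\begin{equation}\label{eq:H1}
\E\sup_{[0,t]}\|Z\|_{H^1}^2\le C\,\E\Big(\|Z(0)\|_{H^1}^2+\int_0^t\big(\|h\|_2^2+\|H\|_{H^1(\T;\ell^2)}^2\big)\,ds\Big).
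\end{equation}
If moreover $\tilde m=1$ and $Z(0)=0$, then deterministic and stochastic maximal regularity give
\begin{equation}\label{eq:maxreg}
\|\Delta Z\|_{\LL^q}\le C\big(\|h\|_{\LL^q}+\|H\|_{L^q(\Omega\times(0,T);W^{1,q}(\T;\ell^2))}\big),
\end{equation}
see Krylov~\cite{Kr} and van Neerven, Veraar and Weis~\cite{NVW}.

\section{The velocity process: existence, a priori estimates and recurrence}\label{sec:fast}
This section concerns~\eqref{eq:Y} only. Since $g$ is not constant, there are $y_0\in\R$ and $c_0\in(0,1]$ such that $g'\ge c$ on $J_3$, where $J_\kappa:=(y_0-\kappa c_0,y_0+\kappa c_0)$. The difference quotient of $g$, extended by $g'$ on the diagonal, therefore satisfies
\begin{equation}\label{eq:slope}
b(y,y'):=\frac{g(y)-g(y')}{y-y'}\ge\frac{c\,\one_{J_2}(y)}{1+|y-y'|}.
\end{equation}
Moreover, $G(z)-G(y)\ge c(|z|-|y|)$ whenever $|z|\ge|y|$ and $|y|$ is large. It follows from~\eqref{eq:chi} and~\eqref{eq:poisson} that $\chi,\chi',\chi''$ and their first derivatives in $x$ grow at most polynomially in $y$.

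We denote by $Y^{s_0}$ the solution of~\eqref{eq:Y} with $Y^{s_0}(s_0)=0$.

\begin{lemma}\label{lem:Y}
Equation~\eqref{eq:Y} has a continuous, stationary and ergodic solution $Y$ on $\R\times\T$ such that $Y(s,x)$ has law $\pi_x$ and $Y(s)$ is a function of the increments of $W$ before time $s$. For all $q$ and all integers $j,n\ge1$,
\begin{equation}\label{eq:Ybounds}
\E\sup_{0\le s\le1}\|Y(s)\|_{W^{1,q}}^q<\infty,\qquad
\E\sup_{s\ge n}\|Y^0(s)-Y(s)\|_\infty^q\le C_{q,j}\,n^{-j}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$. The constants below are uniform in $x$. Let $X$ solve the scalar equation~\eqref{eq:Y} for $s\ge0$, with an initial value of law $\pi_x$ that is independent of $W$. Choose a continuous function $h_0\ne0$ with $0\le h_0\le\one_{J_2}$, and put $h=h_0-\int h_0\,d\pi_x$. Replacing the factor $z$ in~\eqref{eq:chi} by $h(z)$ gives a solution of $\alpha\chi_h''-g\chi_h'=-h$ with bounded derivative. By It\^o's formula and Burkholder's inequality, $\|\int_0^nh(X)\,ds\|_{L^q(\Omega)}\le C\sqrt n$. Also, the supremum of $|X|$ over a unit interval has all moments. Hence, for every $j$, with probability at least $1-C_jn^{-j}$,
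\begin{equation}\label{eq:good}
\int_0^n\one_{J_2}(X)\,ds\ge cn\quad\text{and}\quad\max_{[0,n]}|X|\le\sqrt n .
\end{equation}
If $X'$ is another solution with the same noise, then $\frac{d}{ds}(X-X')=-b(X,X')(X-X')$. So $|X-X'|$ is nonincreasing. If~\eqref{eq:good} holds and $|X'(0)|\le\sqrt n$, then~\eqref{eq:slope} gives $|X(n)-X'(n)|\le2\sqrt n\,e^{-c\sqrt n}$. Therefore
\begin{equation}\label{eq:sync}
\E\sup_{s\ge n}|X(s)-X'(s)|^q\le C_{q,j}\,n^{-j},
\end{equation}
with constants that depend on $X'$ only through the moments of $X'(0)$.

Since $|Y^0(s)|\le|X(s)|+|X(0)|$, the moments of $Y^{s_0}(s,x)$ are bounded uniformly. By~\eqref{eq:sync}, $Y^{s_0}(\cdot,x)$ converges as $s_0\to-\infty$ to a stationary solution $Y(\cdot,x)$ with marginal law $\pi_x$. The construction commutes with time shifts of the increments of $W$, so $Y$ is ergodic.

Now let $D=Y(\cdot,x)-Y(\cdot,x')$ and $N=W(\cdot,x)-W(\cdot,x')$. Then $dD=-bD\,ds+dN$ with $b=b(Y(\cdot,x),Y(\cdot,x'))$. The function $R(s)=\exp(-\int_s^0b)$ is nondecreasing, and~\eqref{eq:slope} and~\eqref{eq:good} imply $\|R(-l)\|_{L^q(\Omega)}\le C(1+l)^{-2}$. Pathwise variation of constants and the second mean value theorem give
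\[
|D(0)|\le\sum_{l\ge0}R(-l)\osc_{[-l-1,-l]}N,\qquad \sup_{[0,1]}|D|\le|D(0)|+\osc_{[0,1]}N .
\]
Thus $\|\sup_{[0,1]}|D|\,\|_{L^q(\Omega)}\le C|x-x'|$. Kolmogorov's criterion yields a continuous version. Difference quotients and Fatou's lemma yield the first bound in~\eqref{eq:Ybounds}.

In the same way, $|Y^0(s,x)-Y^0(s,x')|\le\osc_{[0,s]}N$, and so
\begin{equation}\label{eq:Y0}
\E\sup_{0\le s\le n}\|Y^0(s)\|_{W^{1,q}}^q\le Cn^{q}.
\end{equation}
The second bound in~\eqref{eq:Ybounds} follows from this, from~\eqref{eq:sync} and from $\|h\|_\infty^2\le C\|h\|_q\|h\|_{W^{1,q}}$ for $q\ge6$.
\end{proof}

By Sobolev's embedding and the chain rule, the first bound in~\eqref{eq:Ybounds} also holds for $g(Y)$, $\chi(Y)$ and $\chi'(Y)$. We will also use that the maximum of $C\ve^{-2}$ identically distributed random variables with all moments is $O(\ve^{-\kappa})$ in $L^q(\Omega)$, for every $q$ and every $\kappa>0$.

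The linear response of $Y$ to a constant force is the stationary process
\begin{equation}\label{eq:eta}
\eta(s,x)=\int_{-\infty}^s\exp\Big(-\int_{s'}^sg'(Y(\tau,x))\,d\tau\Big)ds',\qquad \partial_s\eta=1-g'(Y)\eta .
\end{equation}

\begin{lemma}\label{lem:eta}
The moments of $\eta(0,x)$ are bounded uniformly in $x$, and $\E\,\eta(0,x)=m(x)$.
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{eq:good}. Differentiating~\eqref{eq:poisson} gives $\alpha\chi'''-g\chi''-g'\chi'=-1$. We apply It\^o's formula to $\chi'(Y(s))\exp(-\int_0^sg'(Y))$, take expectations and let $s\to\infty$. This yields
\[
m=\E\,\chi'(Y(0))=\int_0^\infty\E\exp\Big(-\int_0^sg'(Y)\,d\tau\Big)ds .
\]
By stationarity, the right-hand side equals $\E\,\eta(0)$.
\end{proof}

\begin{lemma}\label{lem:wait}
There are finitely many balls $B(x_i,\varrho_i)$ that cover $\T$ and have the following property. The smallest integer $n\ge1$ such that $Y\in J_1$ on $[n,n+1]\times B(x_i,2\varrho_i)$ has moments of all orders.
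\end{lemma}

\begin{proof}
Fix $x_0$. As $\alpha(x_0)>0$, the diffusion $Y(\cdot,x_0)$ stays in $J_{1/2}$ during $[0,1]$ with positive probability. By continuity, there is $\varrho>0$ such that $Y\in J_{1/2}$ on $[0,1]\times B(x_0,2\varrho)$ with probability $p_0>0$.

For an integer $l\ge2$ and $k=1,\dots,l$, let $\mathcal A_k$ be the event that $Y^{(k-1)l}\in J_{3/4}$ on $[kl-1,kl]\times B(x_0,2\varrho)$. These events are independent. By~\eqref{eq:Ybounds}, they have probability at least $p_0/2$ if $l$ is large. Again by~\eqref{eq:Ybounds}, $\mathcal A_k$ implies $Y\in J_1$ on the same set, except on an event of probability $C_jl^{-j}$. So the waiting time exceeds $l^2$ with probability at most $(1-p_0/2)^l+C_jl^{1-j}$. Finitely many of the balls $B(x_0,\varrho)$ cover $\T$.
\end{proof}

\section{Stability from monotonicity}\label{sec:stab}
We now show that a residual of size $o(1)$ has a small effect on the solution of~\eqref{eq:main}. All constructions in this section are pathwise and need not be adapted. Let $I_j=[j\ve^2,(j+1)\ve^2)$ and
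\[
\Lambda(t)=\Lambda_j:=\Big(1+\sup_{I_j\times\T}|Y_\ve|\Big)^p\quad\text{for }t\in I_j .
\]
The first lemma exchanges a force $e$ for a force $\psi$ that acts only where the damping is effective.

\begin{lemma}\label{lem:control}
There are random step functions $\omega=\omega_\ve\ge1$ with $\sup_{\ve,t}\E\,\omega_\ve(t)^2<\infty$ and events $\Omega_\ve$ with $\P(\Omega_\ve)\to1$ such that the following holds on $\Omega_\ve$ for small $\ve$. For every $e\in L^2(Q)$ that vanishes for $t<t_0$, there are $v\in C([0,T];H^1)\cap C^1([0,T];L^2)$ and $\psi\in L^2(Q)$ with
\[
\ve^2\ddot v-\Delta v=\psi-e,\qquad v(t_0)=\dot v(t_0)=0,\qquad Y_\ve\in J_1\ \text{ wherever }\psi\ne0 .
\]
Moreover, for all $t\le T$ and all $q$,
\begin{align}
\int_0^t\Lambda\big(\|\dot v\|_2^2+\|\psi\|_2^2\big)\,ds&\le C\int_0^t\omega\,\|e\|_2^2\,ds,\label{eq:c1}\\
\|\dot v\|_{L^q(Q)}+\|\psi\|_{L^q(Q)}&\le C\ve^{-1/40}\big(\|e\|_{L^q(Q)}+\ve\|\nabla e\|_{L^q(Q)}\big),\label{eq:c2}\\
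\|v(t)\|_{H^1}+\ve^{-1}\|v(t)\|_2&\le C\ve^{1/4}\|e\|_{L^4(0,T;L^2)}.\label{eq:c3}
\end{align}
\end{lemma}

\begin{proof}
Let $(\vartheta_i)$ be a smooth partition of unity subordinate to the balls of Lemma~\ref{lem:wait}. For $0\le j\le T/\ve^2$, let $n_{ij}$ be the smallest $n\ge1$ such that $Y_\ve\in J_1$ on $\bar I_{j+n}\times B(x_i,2\varrho_i)$. Put $n_j=\max_in_{ij}$ and
\[
\omega=n_j^4\sum_{l=j}^{j+n_j}\Lambda_l\ \text{ on }I_j,\qquad \Omega_\ve=\Big\{\max_jn_j\le\ve^{-1/120}\Big\}.
\]
By stationarity and Lemmas~\ref{lem:Y} and~\ref{lem:wait}, $\omega(t)$ has bounded moments of all orders and $\P(\Omega_\ve)\to1$.

Let $v_{ij}$ solve $\ve^2\ddot v_{ij}-\Delta v_{ij}=-\vartheta_i\one_{I_j}e$ with zero initial data. Fix a smooth function $\gamma$ with $\gamma=1$ on $(-\infty,0]$ and $\gamma=0$ on $[1,\infty)$. Set $\gamma_{ij}(t)=\gamma(t/\ve^2-j-n_{ij})$ and
\[
v=\sum_{i,j}\gamma_{ij}v_{ij},\qquad \psi=\ve^2\sum_{i,j}\big(\ddot\gamma_{ij}v_{ij}+2\dot\gamma_{ij}\dot v_{ij}\big).
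\]
As $\gamma_{ij}=1$ on $I_j$, the equation for $v$ holds. The speed of propagation is $1/\ve$, and $(n_j+1)\ve\le\varrho_i$ on $\Omega_\ve$ for small $\ve$. Hence the term of $\psi$ with index $(i,j)$ vanishes outside $I_{j+n_{ij}}\times B(x_i,2\varrho_i)$, and $Y_\ve\in J_1$ on this set.

Let $e_j(t)=\ve^{-2}\int_{I_j\cap[0,t]}\|e\|_2\,ds$. The energy estimate gives $\|\dot v_{ij}\|_2+\ve^{-1}\|\nabla v_{ij}\|_2\le Ce_j$. Consequently, $\|v_{ij}\|_2\le Cn_j\ve^2e_j$ on the support of $\gamma_{ij}$. For $t\in I_l$, we obtain
\begin{equation}\label{eq:sum}
\|\dot v\|_2+\|\psi\|_2+\ve^{-1}\|\nabla v\|_2+\ve^{-2}\|v\|_2\le C\sum_{j:\ j\le l\le j+n_j}n_je_j(t).
\end{equation}
By the Cauchy--Schwarz inequality with weights $(1+l-j)^{-2}$, the square of this sum is at most $C\sum n_j^4e_j(t)^2$, taken over the same $j$. We multiply by $\Lambda_l$, integrate in time and use $\ve^2e_j(t)^2\le\int_{I_j\cap[0,t]}\|e\|_2^2\,ds$. This proves~\eqref{eq:c1}. Since $\ve e_j\le\ve^{1/2}\|e\|_{L^4(0,T;L^2)}$, the bound~\eqref{eq:sum} also implies~\eqref{eq:c3}.

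For $d\le3$, Kirchhoff's formula gives $\|\cos(s\sqrt{-\Delta})h\|_q\le\|h\|_q+s\|\nabla h\|_q$. Duhamel's formula thus shows that, on the support of $\gamma_{ij}$,
\[
\|\dot v_{ij}\|_q\le Cn_j\,\ve^{-2}\int_{I_j}\big(\|e\|_q+\ve\|\nabla e\|_q\big)\,ds,
\]
where $e$ is extended by zero beyond $T$. Summing as in~\eqref{eq:sum} gives~\eqref{eq:c2} with the factor $C\max_jn_j^3\le C\ve^{-1/40}$.
\end{proof}

Fix an even $\varphi\in C_c^\infty(\R^d)$ with $\varphi=1$ on the unit ball and $\varphi=0$ outside the ball of radius $2$. Let $P_\lambda$ be the Fourier multiplier with symbol $\varphi(\cdot/\lambda)$.

\begin{theorem}[Stability]\label{thm:stab}
For each $\ve$, let $\hat u$ be a process with paths in $C([0,T];H^1)\cap C^1([0,T];L^2)$ such that
\begin{equation}\label{eq:approx}
\ve^2\ddot{\hat u}+\delta^{-1}g(\delta\dot{\hat u})=\Delta\hat u+f(\hat u)+\nu\dot W+r+\tilde r .
\end{equation}
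Let $\zeta=\dot{\hat u}-Y_\ve/\delta$. Assume that $\zeta$, $r$ and $\ve\nabla r$ are bounded in every $\LL^q$, and that the norms of $\hat u$ and $\tilde r$ in $L^\infty(0,T;H^1)$ are $O_\P(1)$. Let $t_0=t_0(\ve)\in[0,T]$ and
\[
E_0=\ve^2\|\dot u_\ve(t_0)-\dot{\hat u}(t_0)\|_2^2+\|u_\ve(t_0)-\hat u(t_0)\|_{H^1}^2 .
\]
Then, with a constant $C$ that does not depend on $\hat u$,
\[
\min\Big\{1,\sup_{[t_0,T]}\|u_\ve-\hat u\|_{H^1}^2\Big\}\le Ce^{C\int_0^T\omega\,dt}\Big(E_0+\int_0^T\omega\big(\|r\|_2^2+\|\tilde r\|_2^2\big)\,dt\Big)+o_\P(1).
\]
\end{theorem}

\begin{proof}
We write $u=u_\ve$ and work on $\Omega_\ve$. We may assume that $E_0<1$. Let $T'$ be the first time after $t_0$ at which $\|u-\hat u\|_{H^1}=1$, or $T'=T$ if there is none. Put
\[
k=\tilde r+f(\hat u)-f(u)+\hat u-u,\qquad S=P_{\ve^{-16/15}},\qquad e=(r+Sk)\one_{[t_0,T']}.
\]
On $[t_0,T']$ we have $\sup\|k\|_{H^1}=O_\P(1)$. Bernstein's inequalities and the embedding $H^1\subset L^6$ give
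\begin{equation}\label{eq:Sk}
\|k-Sk\|_2\le C\ve^{16/15}\|k\|_{H^1},\qquad \|Sk\|_q+\ve\|\nabla Sk\|_q\le C\ve^{-3/5}\|k\|_{H^1}.
\end{equation}
Let $v$ and $\psi$ be given by Lemma~\ref{lem:control}. By~\eqref{eq:c3},
\begin{equation}\label{eq:vsmall}
\sup_{[0,T]}\big(\|v\|_{H^1}+\ve^{-1}\|v\|_2\big)=o_\P(1).
\end{equation}
Set $\xi=\delta(|\zeta|+|\dot v|+|\psi|)$. From~\eqref{eq:c2}, \eqref{eq:Sk} and $\delta\le\ve^{2/3}$, we get
\begin{equation}\label{eq:xi}
\|\xi\|_{L^q(Q)}=O_\P(\ve^{2/3-3/5-1/40})=O_\P(\ve^{1/24})\quad\text{for every }q .
\end{equation}

Let $D=u-\hat u-v$, $y=\delta\dot u$ and $\hat y=\delta\dot{\hat u}=Y_\ve+\delta\zeta$. The noise cancels in the difference, and on $[t_0,T']$
\[
\ve^2\ddot D+AD=-\delta^{-1}\big(g(y)-g(\hat y)+\delta\psi\big)-(k-Sk+v).
\]
For $E=\frac12(\ve^2\|\dot D\|_2^2+\|D\|_{H^1}^2)$, identity~\eqref{eq:energy} gives
\begin{equation}\label{eq:Edot}
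\dot E\le\int_\T\Phi\,dx+E+\ve^{-2}\|k-Sk+v\|_2^2,\qquad \Phi=-\delta^{-2}\,(bh+\delta\psi)(h-\delta\dot v),
\end{equation}
where $h=y-\hat y$ and $b=b(\hat y,y)\ge0$. The last term in the inequality is $o_\P(1)$, uniformly in time, by~\eqref{eq:Sk} and~\eqref{eq:vsmall}.

Consider first the points where $\xi\le c_1$, with a small constant $c_1\le c_0$. If $|h|\ge2$, then $|\delta\dot v|\le|h|/2$. If $|h|<2$, then $b\le C\Lambda$. In both cases,
\[
bh\,\delta\dot v\le\tfrac12bh^2+C\Lambda\,\delta^2\dot v^2 .
\]
Where $\psi\ne0$, we have $Y_\ve\in J_1$ and hence $\hat y\in J_2$. There, \eqref{eq:slope} gives $bh^2\ge c\min\{h^2,|h|\}$. Since $\delta|\psi|\le c_1$, it follows for small $c_1$ that
\[
\delta|\psi||h|\le\tfrac12bh^2+C\delta^2\psi^2 .
\]
Altogether, $\Phi\le C\Lambda(\dot v^2+\psi^2)$ on $\{\xi\le c_1\}$.

On $\{\xi>c_1\}$, we use the monotonicity of $g$ between $y$ and $\hat y+\delta\dot v$. It gives
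\[
\Phi\le X|\dot D|,\qquad X:=\delta^{-1}\big|g(\hat y+\delta\dot v)-g(\hat y)+\delta\psi\big|\,\one_{\{\xi>c_1\}} .
\]
By~\eqref{eq:xi}, the set $\{\xi>c_1\}\subset Q$ has measure $O_\P(\ve^j)$ for every $j$. The growth of $g$ implies $\|\delta X\|_{L^4(Q)}=O_\P(1)$. Hence $\ve^{-1}\|X\|_{L^2(Q)}=o_\P(1)$, and $\int_\T X|\dot D|\,dx\le E+\ve^{-2}\|X\|_2^2$.

We integrate~\eqref{eq:Edot} and use~\eqref{eq:c1}. As $f$ is Lipschitz continuous, $\|e\|_2^2\le C(\|r\|_2^2+\|\tilde r\|_2^2+E+\|v\|_2^2)$. For $t\in[t_0,T']$, we find
\[
E(t)\le E_0+C\int_{t_0}^t\omega\big(E+\|r\|_2^2+\|\tilde r\|_2^2\big)\,ds+o_\P(1).
\]
Since $\int_0^T\omega\,dt=O_\P(1)$, Gronwall's lemma and~\eqref{eq:vsmall} give the asserted bound for the supremum of $\|u-\hat u\|_{H^1}^2$ over $[t_0,T']$. By the choice of $T'$, this is the claim.
\end{proof}

\section{Construction of approximate solutions. Proof of convergence}\label{sec:conv}
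To leading order, the velocity is $Y_\ve/\delta$. By It\^o's formula, \eqref{eq:poisson} and~\eqref{eq:Yeps}, its primitive is
\begin{equation}\label{eq:B}
B(t):=\delta^{-1}\int_0^tY_\ve\,ds=\nu\big(M(t)-\ve\,\Xi(t)\big),
\end{equation}
where $M(t)=\int_0^t\chi'(Y_\ve)\,dW$ and $\Xi(t)=\chi(Y_\ve(t))-\chi(Y_\ve(0))$. The remarks after Lemma~\ref{lem:Y} show that
\begin{equation}\label{eq:Xi}
\ve\sup_{[0,T]}\|\Xi\|_{H^1}\to0\quad\text{in every }L^q(\Omega).
\end{equation}

Fix $N,K\ge1$ and let $\ve\le1/(2N)$. Put $P=P_N$ and $\Pi=P_{1/\ve}$, so that $\Pi-P=\Pi(1-P)$. Let $a=g'(Y_\ve)$, let $\eta_\ve$ be the process~\eqref{eq:eta}, rescaled in the same way as $Y_\ve$, and let $\bar\eta=m+P_K(\eta_\ve-m)$. We define $U$, $\phi$, $z$, $\rho$ and $w$ by
\begin{align*}
\dot U&=m\phi+P\dot B,\quad U(0)=Pu_0,&\phi&=\Delta U+Pf(U),\\
\dot z&=\Delta z+(\Pi-P)\dot B,\quad z(0)=0,&\rho(t)&=\int_0^t(\bar\eta-m)\phi\,ds,\\
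w(t)&=\nu\ve^{-2}\int_0^t(1-\Pi)W\,ds .
\end{align*}
The approximate solution is $\hat u=U+z+\rho+w$. Here $U$ carries the low frequencies of $B$ and $z$ the intermediate ones, while $\rho$ accounts for the fluctuations of the mobility. We have
\begin{equation}\label{eq:zeta}
\dot{\hat u}=\delta^{-1}\Pi Y_\ve+\bar\eta\phi+\Delta z+\dot w,\qquad
\zeta=\bar\eta\phi+\Delta z-\delta^{-1}(1-\Pi)Y_\ve+\dot w .
\end{equation}
By~\eqref{eq:eta}, $\ve^2\partial_t\bar\eta=1-P_K(a\eta_\ve)$. Together with~\eqref{eq:Yeps}, this shows that $\hat u$ satisfies~\eqref{eq:approx} with $\tilde r=Pf(U)-f(\hat u)$ and
\begin{equation}\label{eq:r}
\begin{split}
r={}&\delta^{-1}\big(g(Y_\ve+\delta\zeta)-g(Y_\ve)\big)-P_K(a\eta_\ve)\,\phi+\delta^{-1}(1-\Pi)g(Y_\ve)\\
&+\ve^2\bar\eta\,\dot\phi+\ve^2\Delta\dot z-\Delta(z+\rho+w).
\end{split}
\end{equation}

\begin{lemma}[Consistency]\label{lem:cons}
For fixed $N$ and $K$, the hypotheses of Theorem~\ref{thm:stab} hold. Moreover,
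\[
\lim_{N\to\infty}\limsup_{K\to\infty}\limsup_{\ve\to0}\Big(\|r\|_{\LL^4}+\E\sup_{[0,T]}\big(\|\tilde r\|_2+\|z\|_{H^1}+\|\hat u-U_\ve\|_{H^1}\big)\Big)=0 .
\]
\end{lemma}

\begin{proof}
In this proof, $o(1)$ refers to $\ve\to0$ with $N$ and $K$ fixed. Constants depend on $N$ only where indicated.

We start with the smooth terms. We have $\|B(t)-B(s)\|_{L^q(\Omega;L^2)}\le C|t-s|^{1/2}$. This follows from the definition of $B$ if $|t-s|\le\ve^2$, and from the right-hand side of~\eqref{eq:B} otherwise. By Kolmogorov's criterion, $PB$ is bounded in $L^q(\Omega;C^{1/3}([0,T];H^l))$ for all $q$ and $l$, uniformly in $\ve$. The function $U-PB$ solves a parabolic equation with smooth coefficients and the source $m(\Delta PB+Pf(U))$. Hence $U$ and $\phi$ are bounded in the same spaces. Also, $\|\dot\phi\|_{H^l}\le C_{N,l}(\|\phi\|_{H^{l+2}}+\delta^{-1}\|Y_\ve\|_2)$. So $\ve^2\bar\eta\,\dot\phi$ and its gradient tend to zero in every $\LL^q$.

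By Lemma~\ref{lem:eta}, $P_K(\eta-m)$ is a centred, stationary and ergodic process in a finite-dimensional space. The ergodic theorem gives $\sup_t\|\int_0^t(\bar\eta-m)\,ds\|_{H^l}=o_\P(1)$. We freeze $\phi$ on time intervals of length $\tau$, which changes $\rho$ by $O(\tau^{1/3})$, and let first $\ve$ and then $\tau$ tend to zero. All moments are bounded, so
\[
\rho\to0\quad\text{in }L^q(\Omega;C([0,T];H^l))\text{ for all }q\text{ and }l .
\]
Since $\sigma$ is smooth, $w$ and $\dot w$ tend to zero in these spaces as well.

Next we estimate $z$. Let $\kappa_{N,q}$ be the sum of the norms of
\[
(1-P)Y(0),\qquad(1-P)\chi(Y(0)),\qquad(1-P)\big(\chi'(Y(0))\sigma\big)
\]
in $L^q(\Omega;W^{1,q})$. By Lemma~\ref{lem:Y} and dominated convergence, $\kappa_{N,q}\to0$ as $N\to\infty$. In view of~\eqref{eq:B}, $z=\nu(Z-\ve(\Pi-P)\Xi)$, where
\[
dZ=\big(\Delta Z-\ve\Delta(\Pi-P)\Xi\big)\,dt+(\Pi-P)\,dM,\qquad Z(0)=0 .
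\]
All frequencies of $z$ and $Z$ are at most $2/\ve$, so $\ve\nabla$ acts boundedly on them in $L^q$. By stationarity, $\|\ve\Delta(\Pi-P)\Xi\|_{\LL^q}\le C\kappa_{N,q}$. Note also that $\ve^2\Delta\dot z=\ve^2\Delta^2z+\nu\ve\Delta(\Pi-P)Y_\ve$. Thus~\eqref{eq:maxreg}, \eqref{eq:H1} and~\eqref{eq:Xi} give
\begin{equation}\label{eq:z}
\|\Delta z\|_{\LL^q}+\|\ve^2\Delta\dot z\|_{\LL^q}\le C\kappa_{N,q},\qquad \E\sup_{[0,T]}\|z\|_{H^1}\le C\kappa_{N,2}+o(1).
\end{equation}

For $h\in W^{1,q}$, the quantity $\ve^{-1}\|(1-\Pi)h\|_q$ is at most $C\|h\|_{W^{1,q}}$ and tends to zero. Since $\delta\ge\ve$, stationarity and dominated convergence show that $\delta^{-1}(1-\Pi)Y_\ve$ and $\delta^{-1}(1-\Pi)g(Y_\ve)$ tend to zero in every $\LL^q$. By~\eqref{eq:zeta}, $\zeta$ is bounded in every $\LL^q$, and
\[
\|\zeta-\bar\eta\phi\|_{\LL^q}\le C\kappa_{N,q}+o(1).
\]
It follows that $r$ is bounded in every $\LL^q$. So is $\ve\nabla r$. Indeed, for the terms of~\eqref{eq:r} that contain $g$, we use the chain rule and the boundedness of $(\ve/\delta)\nabla Y_\ve$ and $\ve\nabla\zeta$. The other terms are either bounded together with their gradients or have frequencies at most $2/\ve$.

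The first two terms on the right-hand side of~\eqref{eq:r} can be written as
\[
\Big[\delta^{-1}\big(g(Y_\ve+\delta\zeta)-g(Y_\ve)\big)-a\zeta\Big]+a\,(\zeta-\bar\eta\phi)+\big(a\bar\eta-P_K(a\eta_\ve)\big)\phi .
\]
The bracket tends to zero in measure because $g'$ is continuous. It is bounded in every $\LL^q$, and so it tends to zero in $\LL^4$. The $\LL^8$ norm $\kappa'_K$ of $a\bar\eta-P_K(a\eta_\ve)$ does not depend on $\ve$ and tends to zero as $K\to\infty$. Collecting the estimates, we get
\[
\|r\|_{\LL^4}\le C(\kappa_{N,4}+\kappa_{N,8})+C_N\kappa_K'+o(1).
\]

Finally, \eqref{eq:H1} and Gronwall's lemma give $\E\sup\|U_\ve\|_{H^1}^2\le C$. By~\eqref{eq:B} and~\eqref{eq:Xi}, the process $\tilde U=U+\nu\ve P\Xi$ solves
\begin{equation}\label{eq:trunc}
d\tilde U=m\big(\Delta\tilde U+Pf(\tilde U)\big)\,dt+\nu P\,dM,\qquad\tilde U(0)=Pu_0,
\end{equation}
up to a drift that tends to zero in $\LL^2$. We apply~\eqref{eq:H1} and Gronwall's lemma to $\tilde U-U_\ve$, using $\|(1-P)f(U_\ve)\|_2\le CN^{-1}\|U_\ve\|_{H^1}$. This yields
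\begin{equation}\label{eq:UU}
\E\sup_{[0,T]}\|U-U_\ve\|_{H^1}\le C\big(N^{-1}+\kappa_{N,2}\big)+o(1).
\end{equation}
Since $\|\tilde r\|_2\le CN^{-1}\|U\|_{H^1}+C\|z+\rho+w\|_2$, the remaining assertions follow from~\eqref{eq:z} and~\eqref{eq:UU}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The initial velocities of $u_\ve$ and $\hat u$ differ, so we first treat an initial layer $[0,t_0]$ with $t_0=n\ve^2$ and $n$ fixed. Let $Y_\ve^0$ solve~\eqref{eq:Yeps} with $Y^0_\ve(0)=0$. We apply~\eqref{eq:energy} to the pair $(u_\ve-u_0,\ \dot u_\ve-Y^0_\ve/\delta)$, for which
\[
h_1=\delta^{-1}Y_\ve^0,\qquad h_2=-\delta^{-1}\big(g(\delta\dot u_\ve)-g(Y_\ve^0)\big)+\Delta u_0+f(u_\ve)+u_\ve-u_0 .
\]
By monotonicity, the energy $E$ of this pair satisfies $\dot E\le C\ve^{-1}(1+E+\|Y_\ve^0\|_{H^1}^2)$. Since $E(0)\to0$ and $t_0/\ve\to0$, we infer from~\eqref{eq:Y0} that $\sup_{[0,t_0]}E=o_\P(1)$. By~\eqref{eq:H1}, also $\sup_{[0,t_0]}\|U_\ve-u_0\|_{H^1}=o_\P(1)$. In particular, $\sup_{[0,t_0]}\|u_\ve-U_\ve\|_{H^1}=o_\P(1)$.

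From~\eqref{eq:zeta}, we have $\ve\|\zeta(t_0)\|_2\le C\|z(t_0)\|_{H^1}+o_\P(1)$. The quantity $E_0$ in Theorem~\ref{thm:stab} therefore satisfies
\[
E_0^{1/2}\le\|Y_\ve^0(t_0)-Y_\ve(t_0)\|_2+C\sup_{[0,T]}\big(\|z\|_{H^1}+\|\hat u-U_\ve\|_{H^1}\big)+o_\P(1).
\]
By~\eqref{eq:Ybounds}, the first term on the right has expectation at most $C/n$. Moreover, $\E\int_0^T\omega\|r\|_2^2\,dt\le C\|r\|_{\LL^4}^2$, and $\int_0^T\omega\,dt$ is bounded in probability and does not depend on $n$, $N$ or $K$. We now apply Theorem~\ref{thm:stab} and Lemma~\ref{lem:cons}, and let successively $\ve\to0$, $K\to\infty$, $N\to\infty$ and $n\to\infty$. This proves (i).

For (ii), write $M=mW+M^\perp$ with $M^\perp=\int_0^\cdot(\chi'(Y_\ve)-m)\,dW$. Take finitely many Fourier coefficients of $W$ and of $M^\perp$. They are continuous martingales. By the ergodic theorem, their brackets converge in probability to those of the corresponding coefficients of $W$ and $W^\perp$. In particular, the mixed brackets tend to zero, because $\E\chi'(Y)=m$. Continuous martingales that start at zero and whose brackets converge in probability to $t\Sigma$ converge in law to a Brownian motion with covariance matrix $\Sigma$, see Ethier and Kurtz~\cite[Theorem~7.1.4]{EK}. Doob's inequality bounds $\E\sup\|(1-P_N)M\|_{H^1}^2$ by $C\kappa_{N,2}^2$. Hence $(W,M)$ converges in law in $C([0,T];H^1\times H^1)$ to $(W,mW+W^\perp)$.

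For fixed $N$, the solution of~\eqref{eq:trunc} is a continuous function of the path $\nu PM$, so it converges in law jointly with $W$. As in~\eqref{eq:UU}, it approximates $U_\ve$ as $N\to\infty$, uniformly in $\ve$. The same estimate applies to~\eqref{eq:limit}. Thus $(W,U_\ve)$ converges in law to $(W,u)$, and (ii) follows from (i).

If $\nu_0=0$, the limit $u$ is deterministic. If $g$ is linear, then $\chi'=m$ and $U_\ve\to u$ in probability by~\eqref{eq:H1}. This proves the first part of (iii). If $g$ is not linear, then $\chi'(x,\cdot)$ is not constant, by~\eqref{eq:poisson}. So the covariance kernel of $W^\perp$, which is continuous, is positive on the diagonal. Suppose that $\nu_0>0$ and that some sequence $u_{\ve_n}$ converges in probability. Its limit is a function of $W$. By (ii), the solution of~\eqref{eq:limit} is then a function of $W$, and hence so is $W^\perp$. This is impossible, because $W^\perp$ is nonzero and independent of $W$.
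\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Let $g(y)=|y|^{p-1}y$, $\ve^2=\mu\theta^2$ and $\nu=\theta^{1/2}$. Then $\delta^{p-1}=\theta^p$, and $\nu=\ve^{(p-1)/(3p-1)}\ge\ve^{1/3}$ for $\mu\le1$. The process $u^\mu(\cdot/\theta)$ solves~\eqref{eq:main} with the Wiener process $\theta^{1/2}W(\cdot/\theta)$ and with $\ve v_\ve=\mu^{1/2}v_0$. So Theorem~\ref{thm:main} applies with $\nu_0=0$, and $m$ is computed from~\eqref{eq:chi}. If $f$ is linear and $u_0=0$, then $\theta^{-1/2}u^\mu(\cdot/\theta)$ solves~\eqref{eq:main} with the same $\ve$, with $\nu=1$ and with $\ve v_\ve=\mu^{1/(p+1)}v_0$.
\end{proof}

\section{Proof of existence and uniqueness}\label{sec:exist}
It remains to solve~\eqref{eq:main} for fixed $\ve$. We use the classical Yosida approximation, see Br\'ezis~\cite{Br}. In this section, constants may depend on $\ve$.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
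Uniqueness follows from~\eqref{eq:energy} for the difference of two solutions, from the monotonicity of $g$ and from Gronwall's lemma.

For $\lambda>0$, let $g_\lambda=g\circ(\mathrm{id}+\lambda g)^{-1}$ and $G_\lambda(y)=\int_0^yg_\lambda$. The function $g_\lambda$ is Lipschitz continuous, $0\le g_\lambda'\le C(1+|g_\lambda|)$ and $0\le G_\lambda\le G$. With $g_\lambda$ in place of $g$, Picard iteration gives an adapted solution $u_\lambda$ of~\eqref{eq:main}. Since $f$ and $g_\lambda$ map $H^1$ into itself with linear growth, $(u_\lambda,\dot u_\lambda)$ takes values in $H^2\times H^1$.

Put $y_\lambda=\delta\dot u_\lambda$. In It\^o's formula for the energy in $H^2\times H^1$, the damping term has a sign, because $g_\lambda'\ge0$. Hence $\E\sup_t\|u_\lambda\|_{H^2}^2\le C$, uniformly in $\lambda$. It\^o's formula for $\int_\T G_\lambda(y_\lambda)\,dx$ gives
\[
\E\int_Qg_\lambda(y_\lambda)^2\le\ve^2\int_\T G(\delta v_\ve)\,dx+\E\int_Q\Big(\delta\,g_\lambda(y_\lambda)\big(\Delta u_\lambda+f(u_\lambda)\big)+\alpha\,g_\lambda'(y_\lambda)\Big).
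\]
By Young's inequality, $g_\lambda(y_\lambda)$ is bounded in $\LL^2$. We apply~\eqref{eq:energy} to $u_\lambda-u_{\lambda'}$ and use
\[
\big(g_\lambda(y)-g_{\lambda'}(y')\big)(y-y')\ge-(\lambda+\lambda')\big(g_\lambda(y)^2+g_{\lambda'}(y')^2\big).
\]
This shows that $(u_\lambda,\dot u_\lambda)$ converges in $L^2(\Omega;C([0,T];H^1\times L^2))$ to some $(u,\dot u)$ as $\lambda\to0$. Along a subsequence, $g_\lambda(y_\lambda)$ converges to $g(\delta\dot u)$ almost everywhere, and hence weakly in $\LL^2$. So $u$ is a solution.
\end{proof}

\end{document}
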